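\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\rE{{\rm E}}
\def\1{{\bf 1}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\u{\boldsymbol{u}}
\def\X{\boldsymbol{X}}
\def\Y{\boldsymbol{Y}}
\def\cM{{\cal M}}
\def\cX{{\cal X}}
\def\tp{{\sf T}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title{\bf Determinantal Noncolliding Diffusion Processes\\
Have Determinantal-Martingale Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
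Katori proved that a finite particle system is determinantal if it has a
determinantal-martingale representation. We prove the converse. A
determinantal system of $N$ particles which is continuous in probability
and has positive two-time densities is Markov and has such a
representation, with a possibly signed one-particle kernel. A
time-homogeneous noncolliding diffusion on an open interval, with
continuous positive transition density, is determinantal from one initial
configuration if and only if it is a Doob transform of independent copies
of a one-dimensional diffusion by a determinant of martingales. It then
has the representation, in its original form, from every configuration of
distinct points. In dimension two or more, no such determinantal process
exists for $N\ge2$.
\end{abstract}

\section{Introduction}

A noncolliding diffusion process such as Dyson's model with $\beta=2$ can
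be described in two ways. It is a Doob transform of independent particles
killed when two of them meet \cite{KM59,Gra99,KO01}. It is also
determinantal: one kernel on space-time gives all its correlation
functions \cite{EM98,NF98,KT13}. Katori \cite{Kat14} passed from the first
description to the second by means of the {\it determinantal-martingale
representation} (DMR). The aim of this paper is to go back. We start from
a system of which little is known except that it is determinantal, and we
recover the Markov property, the independent particles and the martingales.

Let $S$ be a Polish space with a nonzero $\sigma$-finite measure $dx$
without atoms. On intervals, circles and open subsets of $\R^d$ we use
Lebesgue measure. Fix $N\ge1$ and consider a process
$$
\Xi(t)=\sum_{j=1}^N\delta_{X_j(t)},\qquad t>0,
$$
whose finite-dimensional distributions have densities. Put
$\X=(X_1,\dots,X_N)$. For distinct times $t_m$ and $\x^m\in S^{N_m}$, let
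$\rho(t_1,\x^1;\dots;t_M,\x^M)$ be the correlation function. It is zero
if some $N_m$ exceeds $N$.

\begin{df}\label{df:det}
The process $\Xi$ is determinantal if there are measurable functions
$K_{st}:S^2\to\C$, $s,t>0$, such that, for all times and all $N_m$,
\begin{equation}\label{eq:det}
\rho(t_1,\x^1;\dots;t_M,\x^M)
=\det\big[K_{t_mt_n}(x^m_j,x^n_k)\big]_{(m,j),(n,k)}\quad\mbox{a.e.}
\end{equation}
\end{df}

As is usual, (\ref{eq:det}) is required at all orders. In \cite{Kat14}
only the orders $N_m\le N$ are written; the kernel found there satisfies
the others too (Lemma \ref{lem:direct}). A correlation kernel remains one
under {\it transposition}, $K_{st}(x,y)\mapsto K_{ts}(y,x)$, and under a
{\it gauge transformation}
$K_{st}(x,y)\mapsto g_s(x)K_{st}(x,y)/g_t(y)$ with nonvanishing $g_t$.

We recall Katori's notion. Let $Y$ be a time-homogeneous Markov process
with transition density (TD) $p_t(x,y)$, and let
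$\u=(u_1,\dots,u_N)$ have distinct entries. Let $\cM^k(t,y)$,
$1\le k\le N$, be continuous functions, linearly independent for each $t$,
such that $\cM^k(t,Y(t))$ is a martingale with
$\rE_{u_j}[\cM^k(t,Y(t))]=\delta_{jk}$. The system started at $\u$ has a
DMR if
\begin{equation}\label{eq:DMR}
\E[F(\Xi)]=\rE_{\u}\Big[F\Big(\sum_{j}\delta_{Y_j}\Big)
\det_{1\le j,k\le N}\big[\cM^k(T,Y_j(T))\big]\Big]
\end{equation}
for all $T$ and all bounded functionals $F$ of the path up to time $T$.
Here the $Y_j$ are independent copies of $Y$ started at $u_j$. The main
theorem of \cite{Kat14} states that such a system is determinantal.

In Katori's example on the circle the TD is signed when $N$ is even. The
next definition allows this, and also allows time dependence. We write
$(fq)(y)=\int f(x)q(x,y)dx$, and similarly $qf$ and $qq'$.

\begin{df}\label{df:gDMR}
A generalized DMR of $\Xi$ consists of measurable functions
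$\phi_t,\psi_t:S\to\R^N$ and $p_{st}:S^2\to\R$, $0<s<t$, such that
\begin{equation}\label{eq:CK}
\phi_sp_{st}=\phi_t,\quad p_{st}p_{tr}=p_{sr},\quad p_{st}\psi_t=\psi_s
\quad\mbox{a.e.},\qquad \int\phi_t\psi_t^\tp dx=I,
\end{equation}
and such that, for $t_1<\dots<t_M$ and bounded $F$ symmetric in each of
its $M$ arguments,
\begin{align}
\E[F(\X(t_1),\dots,\X(t_M))]
=\int F\,&\prod_{j=1}^N\Big\{\phi_{t_1,j}(x^1_j)
\prod_{m=1}^{M-1}p_{t_mt_{m+1}}(x^m_j,x^{m+1}_j)\Big\}\nonumber\\
&\times\det_{j,k}\big[\psi_{t_M,k}(x^M_j)\big]\,d\x^1\cdots d\x^M.
\label{eq:gDMR}
\end{align}
All integrals are required to converge absolutely.
\end{df}

Formula (\ref{eq:DMR}) is the case $\phi_{t,j}=p_t(u_j,\cdot)$,
$p_{st}=p_{t-s}$, $\psi_{t,k}=\cM^k(t,\cdot)$. In this notation Katori's
kernel is
\begin{equation}\label{eq:K}
K_{st}(x,y)=\phi_s(x)\cdot\psi_t(y)-\1(s>t)\,p_{ts}(y,x),
\end{equation}
where $v\cdot w=v^\tp w$. We use two assumptions.
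\begin{description}
\item[(A1)] For every bounded continuous symmetric function $F$ on $S^N$,
the process $F(\X(t))$, $t>0$, is continuous in probability.
\item[(A2)] For $0<s<t$, $\rho(s,\x;t,\y)>0$ for a.e.\ $\x,\y\in S^N$.
\end{description}

\begin{thm}\label{thm:main}
Under (A1) and (A2), $\Xi$ is determinantal if and only if it has a
generalized DMR. In that case $\Xi$ is Markov, and every correlation
kernel of $\Xi$ is obtained a.e.\ from (\ref{eq:K}) by a gauge
transformation and possibly a transposition.
\end{thm}

Neither the Markov property nor any regularity of the kernel is assumed.
The theorem is false without (A1), and false if (A2) is weakened to
positivity at single times; see Section \ref{sec:examples}.

For noncolliding particles on a line, the one-particle kernel can be taken
to be a true TD. Put $\W_N(S)=\{\x\in S^N:x_1<\dots<x_N\}$.

\begin{thm}\label{thm:h}
Let $S\subset\R$ be a non-compact interval with interior $S^\circ$.
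Suppose that $\X$ has continuous paths in $\W_N(S)$, that (A2) holds, and
that the density of each $\X(t)$ is continuous and positive on
$\W_N(S^\circ)$. If $\Xi$ is determinantal, it has a generalized DMR in
which $p_{st}$ is the TD of a Markov process $Y(t)$, $t>0$, with
continuous paths in $S$, and $h_t(\x)=\det[\psi_{t,k}(x_j)]$ is a.e.\
positive on $\W_N(S)$. For $0<s<t$, a.e.\ $\x\in\W_N(S)$ and every
bounded measurable functional $F$ of the path on $[s,t]$,
\begin{equation}\label{eq:h}
\E[F(\X)\,|\,\X(s)=\x]
=\rE_{s,\x}\Big[F(\Y)\,\1(\tau>t)\,\frac{h_t(\Y(t))}{h_s(\x)}\Big].
\end{equation}
Here $\Y$ consists of independent copies of $Y$ with $\Y(s)=\x$, and
$\tau$ is their first collision time after $s$.
\end{thm}

For time-homogeneous systems we obtain the converse of Katori's theorem
with his original notion of DMR. A diffusion means a time-homogeneous
strong Markov process with continuous paths and infinite lifetime.

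\begin{thm}\label{thm:hom}
Let $S$ be an open interval. Let $\X$ be a diffusion in $\W_N(S)$ whose TD
$P_t(\x,\y)$ is positive and jointly continuous on
$(0,\infty)\times\W_N(S)^2$. The following are equivalent.
\begin{description}
\item[(a)] $\Xi$ is determinantal for one initial point $\u\in\W_N(S)$.
\item[(b)] $\Xi$ is determinantal for every initial point.
\item[(c)] For every initial point, $\Xi$ has a DMR (\ref{eq:DMR}) in
which $Y$ is a diffusion in $S$.
\item[(d)] There are a diffusion in $S$ with TD $p_t$, a continuous map
$\psi:S\to\R^N$ and a real matrix $A$ such that $p_t\psi=e^{tA}\psi$,
$h(\x)=\det[\psi_k(x_j)]>0$ on $\W_N(S)$, and, for all $t,\x$ and a.e.\ $\y$,
\begin{equation}\label{eq:hom}
P_t(\x,\y)=e^{-t\tr A}\,\frac{h(\y)}{h(\x)}\det_{j,k}[p_t(x_j,y_k)].
\end{equation}
\end{description}
\end{thm}

The hypothesis holds, for example, for any time-homogeneous system of
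stochastic differential equations that stays in $\W_N(S)$ and has smooth
coefficients and a nondegenerate diffusion matrix there. The drift need
not be a sum of pair forces, and the noises may be correlated.

\begin{cor}\label{cor:dim}
Let $S$ be open in $\R^d$, with $d\ge2$ and $N\ge2$. Assume (A1) and (A2),
and suppose that for some $t$ the density $\rho(t,\x)$ is continuous and
positive on $N$-tuples of distinct points. Then $\Xi$ is not determinantal.
\end{cor}

Thus the eigenvalues of a complex matrix Brownian motion started at $0$,
which form a Ginibre ensemble at each time, are not determinantal in
space-time when $N\ge2$.

The earlier work that we know of runs in the direct sense. Kernels of the
form (\ref{eq:K}) come from \cite{EM98,NF98}; see also \cite{BR05}. The DMR
grew out of \cite{KT13} and was carried over to random walks in
\cite{Kat15}. Doob transforms by determinants of eigenfunctions are
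studied in \cite{AOW}. Determinantal correlations from arbitrary initial
data have been proved for further diffusions in \cite{Ass23}, and for
infinite systems in \cite{AL26,Mir26}. The Markov property of the extended
sine, Airy and Bessel processes was proved in \cite{KT11,OT}, using the
special form of those processes. The uniqueness of a correlation kernel up
to gauge and transposition is studied in \cite{Loe86,Ste,Man23}, and we
use Loewy's theorem for that part. We are not aware of an earlier converse
to Katori's theorem.

We do not treat infinite systems. On a circle or a compact interval we
obtain Theorem \ref{thm:main}, but we do not prove that $p_{st}$ comes
from a diffusion.

Section \ref{sec:pre} collects lemmas on determinants. Theorems
\ref{thm:main}, \ref{thm:h} and \ref{thm:hom} are proved in Sections
\ref{sec:main}, \ref{sec:h} and \ref{sec:hom}. Section \ref{sec:examples}
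contains the proof of Corollary \ref{cor:dim} and the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Identities between measurable functions are meant a.e. For an equal-time
kernel $K_{tt}$ they are also meant a.e.\ on the diagonal. For
$f:S\to\C^N$ and $\x\in S^N$, $f(\x)$ is the matrix with columns $f(x_j)$,
and $[f](\x)=\det f(\x)$. For a kernel $q$, $q(\x,\y)$ is the matrix
$(q(x_j,y_k))$, and $[q](\x,\y)$ is its determinant for $\x,\y\in S^N$.
We use Andr\'eief's identity $\int[f][g]\,d\x=N!\det\int fg^\tp dx$, valid
when $|f||g|$ is integrable.

We call $f$ or $q$ {\it generic} if $[f]\ne0$ or $[q]\neq0$ a.e. By
Fubini's theorem, $f$ is generic if and only if $f^{-1}(H)$ is null for
every linear hyperplane $H$. If $q$ is generic, so are $q(\x,\cdot)$ and
$q(\cdot,\x)$ for a.e.\ $\x$. Hence its minors of every order at most $N$
are a.e.\ nonzero.

The {\it rank} of $q$ is the supremum of the orders of its minors that do
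not vanish a.e. A kernel of finite rank $k$ is a sum of $k$ products
$f(x)g(y)$, whose factors are linear combinations of its sections.

A {\it sample} is a sequence of independent points whose common law is
equivalent to $dx$. A property of finitely many points holds a.e.\ if and
only if it holds almost surely for a sample. The matrix of $q$ on two
independent samples almost surely has the rank of $q$.

Summing over permutations at each time shows that (\ref{eq:gDMR}), when
absolutely convergent, is equivalent to
\begin{equation}\label{eq:prod}
\rho(t_1,\x^1;\dots;t_M,\x^M)=[\phi_{t_1}](\x^1)
\prod_{m=1}^{M-1}[p_{t_mt_{m+1}}](\x^m,\x^{m+1})\;[\psi_{t_M}](\x^M)
\end{equation}
for $\x^m\in S^N$. This factorization implies the Markov property. A gauge
transformation replaces $(\phi_t,\psi_t,p_{st}(x,y))$ by
$(g_t\phi_t,\ \psi_t/g_t,\ p_{st}(x,y)g_t(y)/g_s(x))$.

\subsection{Lemmas on generic functions}

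\begin{lem}\label{lem:int}
Let $f,g,q_1,\dots,q_{M-1}$ be generic, $M\ge1$. If
$[f](\x^1)\prod_m[q_m](\x^m,\x^{m+1})\,[g](\x^M)$ is integrable on
$S^{NM}$, then $|f(x_1)|\prod_m|q_m(x_m,x_{m+1})|\,|g(x_M)|$ is integrable
on $S^M$.
\end{lem}

\begin{proof}
We may take $N\ge2$, and we use induction on $M$. By Fubini's theorem and
the induction hypothesis, the conclusion holds for each shorter chain that
starts with $f$ or $q_m(z,\cdot)$ and ends with $g$ or
$q_{m'}(\cdot,z')$, for a.e.\ $z,z'$.

Write $\x^m=(x_m,\z^m)$. For a.e.\ $(\z^1,\dots,\z^M)$ the function
$$
(a\cdot f(x_1))\prod_m\widetilde q_m(x_m,x_{m+1})\,(c\cdot g(x_M))
$$
is integrable. Here $a\cdot v$ is the determinant with columns $v$ and
$f(z^1_j)$, $c$ is defined in the same way from $g$ and $\z^M$, and
$\widetilde q_m(x,y)=[q_m]((x,\z^m),(y,\z^{m+1}))$. Put
$$
r_m(x,y)=\sum_{i,j}|q_m(x,z^{m+1}_j)|\,|q_m(z^m_i,y)|.
$$
Since $\det q_m(\z^m,\z^{m+1})\ne0$, Laplace expansion gives
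$|q_m|\le C(|\widetilde q_m|+r_m)$ and
$|\widetilde q_m|\le C(|q_m|+r_m)$. A chain of factors $|q_m|$ and $r_m$
with at least one $r_m$ splits into shorter chains, so it is integrable.
Hence $|a\cdot f|\prod_m|q_m|\,|c\cdot g|$ is integrable.

For fixed nonzero $v,w$, genericity gives $(a\cdot v)(c\cdot w)\ne0$ for
a.e.\ $(\z^1,\dots,\z^M)$. By compactness of the unit sphere, finitely
many admissible pairs $(a,c)$ satisfy
$\sum|a\cdot v||c\cdot w|\ge C^{-1}|v||w|$ for all $v,w$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $f,g$ be generic, and let $\cX$ be the smallest linear space of
matrices containing $f(x)g(x)^\tp$ for a.e.\ $x$.

(i) If $\det(E+X)=\det X$ for all $X\in\cX$, then $E=0$.

(ii) If $f(x)\cdot g(y)$ is a correlation kernel of a point process with
exactly $N$ points, then $\int fg^\tp dx=I$.
\end{lem}

\begin{proof}
(i) Suppose $E=\sum_{i=1}^ka_ib_i^\tp$ has rank $k\ge1$. For a.e.\
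$x_1,\dots,x_{N-k}$ the families $(a_i,f(x_j))$ and $(b_i,g(x_j))$ are
bases. Then $X=\sum_jf(x_j)g(x_j)^\tp$ is singular and $E+X$ is not.

(ii) By Lemma \ref{lem:int}, $G(\chi)=\int\chi fg^\tp dx$ exists for
bounded $\chi$, and these matrices make up $\cX$. The expectation of
$\prod_j(1+\chi(X_j))$ equals $\det(I+G(\chi))$ by the expansion in
correlation functions and the Cauchy--Binet formula. It equals
$\det G(1+\chi)$ by Andr\'eief's identity. Apply (i) to $E=I-G(1)$.
\end{proof}

\begin{lem}\label{lem:cont}
Let $N\geq2$, let $U$ be an open interval or ball, and let
$f,g:U\to\R^N$. Suppose $[f][g]$ agrees a.e.\ with a function $\rho$ that
is continuous and positive on tuples of distinct points. Then for some
real nonvanishing $\gamma$ the maps $\gamma f$ and $g/\gamma$ have
continuous versions, whose determinants vanish at no tuple of distinct
points.
\end{lem}

\begin{proof}
Put $\Theta=fg^\tp$, and take $\cX$ over $\R$. Let $\Delta(X_1,\dots,X_N)$
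be the coefficient of $\lambda_1\cdots\lambda_N$ in
$\det\sum_j\lambda_jX_j$. This form is multilinear, and
$\Delta(\Theta(x_1),\dots,\Theta(x_N))=\rho(\x)$ a.e. Consider the
functionals $\ell_{\z}=\Delta(\cdot,\Theta(z_2),\dots,\Theta(z_N))$ on
$\cX$. If $E\in\cX$ is annihilated by a.e.\ $\ell_{\z}$, then
$\Delta(E,X,\dots,X)=0$ for all $X\in\cX$. So $\det$ is constant on $\cX$
in the direction $E$, and $E=0$ by Lemma \ref{lem:proj}(i).

Given $x_0$, we can therefore choose finitely many tuples $\z$ of distinct
points different from $x_0$ such that the $\ell_{\z}$ span the dual of
$\cX$ and $\ell_{\z}(\Theta(x))=\rho(x,\z)$ for a.e.\ $x$. Thus $\Theta$
has a continuous version near $x_0$, and hence on $U$. It satisfies
$\Delta(\Theta(x_1),\dots,\Theta(x_N))=\rho(\x)>0$ at all tuples of
distinct points, so it has rank exactly one everywhere. As $U$ is
contractible, it factors continuously as a column times a row.
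\end{proof}

\subsection{Limits of compound matrices}

Let $\Lambda Q$ be the matrix of $N\times N$ minors of a complex matrix
$Q$, viewed as a map between $N$-th exterior powers. Call such a map $D$
{\it nondegenerate} if no vector $v\neq0$ satisfies $v\wedge\eta=0$ for
all $\eta$ in the range of $D$. This is an open condition. If
$\rank Q>N$, then $\Lambda Q$ is nondegenerate, because the
$N$-dimensional subspaces of the range of $Q$ have zero intersection.

\begin{lem}\label{lem:comp}
(i) If $\rank Q>N$ and $\Lambda Q'=\Lambda Q$, then $Q'=\omega Q$ with
$\omega^N=1$. The same holds for kernels.

(ii) Let $\Lambda Q_n\to D$, and suppose that $D$ is nondegenerate when
restricted to some block of rows and columns of $Q_n$. Then $(Q_n)$ is
bounded, and that block has rank greater than $N$ in each limit point.

(iii) Let $q_n$ be kernels with $[q_n]\to D$ a.e. Suppose that, for some
$k$, $D$ is nondegenerate on the rows $\x$ and columns $\y$ for a set of
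$(\x,\y)\in S^k\times S^k$ of positive measure. Then a subsequence of
$q_n$ converges a.e.\ to a kernel $q$ with $[q]=D$ and $\rank q>N$.
\end{lem}

\begin{proof}
(i) Let $Qv\neq0$. Whenever $Qv\wedge Qv_2\wedge\dots\wedge Qv_N\ne0$, the
span of these vectors contains $Q'v$. These spans intersect in $\C Qv$. So
$Q'v\in\C Qv$ for all such $v$, which gives $Q'=\omega Q$. For kernels,
fix a typical block of rank greater than $N$ and add to it the row $x$ and
the column $y$.

(ii) Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the
block $B_n$ of $Q_n$, and let $v_n$ be a top left singular vector. The
operator $v_n\wedge\Lambda B_n$ has norm $\sigma_2\cdots\sigma_{N+1}$, so
this product is eventually bounded below. Also
$\sigma_1\cdots\sigma_N=\|\Lambda B_n\|$ is bounded above. Hence
$\sigma_{N+1}/\sigma_1$ is bounded below, $\sigma_1$ is bounded above, and
$\sigma_{N+1}\ge c>0$. The $(N+1)$-th singular value of $Q_n$ is then at
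least $c$ too. So $\|Q_n\|\le c^{1-N}\|\Lambda Q_n\|$.

(iii) Fix a typical nondegenerate block, and pass to a subsequence along
which $q_n$ converges on it. For a.e.\ $(x,y)$, the block enlarged by the
row $x$ and the column $y$ is bounded by (ii). Its limit points are
proportional by (i) and agree on the block, so they coincide. Thus
$q_n(x,y)$ converges. The rank assertion follows from (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Lemmas}

\begin{lem}\label{lem:direct}
Let $K$ have the form (\ref{eq:K}). The determinant in (\ref{eq:det})
vanishes if some $N_m>N$, and equals the right side of (\ref{eq:prod}) if
all $N_m=N$. If (\ref{eq:CK}) and (\ref{eq:prod}) hold, then $K$ is a
correlation kernel of $\Xi$.
\end{lem}

\begin{lem}\label{lem:form}
Assume (A1) and (A2), and let $K$ be a correlation kernel of $\Xi$. Then
$K$ or its transpose has the form (\ref{eq:K}) with generic, possibly
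complex, $\phi_t,\psi_t,p_{st}$. These can be taken real if $K$ is real.
For every compact interval $J\subset(0,\infty)$ and every $k$ there is
$\delta>0$ such that
\begin{equation}\label{eq:rank}
\rank p_{st}>k\qquad\mbox{for } s,t\in J,\quad 0<t-s<\delta.
\end{equation}
\end{lem}

\begin{lem}\label{lem:unique}
Let $N\ge2$, and let $K,K'$ be kernels on times $t_1<\dots<t_M$, $M\ge2$,
both of the form (\ref{eq:K}) with generic $\phi,\psi$. Suppose they give
the same determinants (\ref{eq:det}) and $\rank K_{t_{m+1}t_m}>N$ for all
$m$. Then $K'$ is a gauge transform of $K$. The gauge is unique up to a
constant, and is real if $K,K'$ are real.
\end{lem}

Lemma \ref{lem:direct} is the direct implication. It is the computation of
Eynard and Mehta \cite{EM98}, included because we allow signed measurable
kernels. Lemma \ref{lem:form} is the main point.

\subsection{Proof of Lemma \ref{lem:direct}}

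Let the matrix have order $n$. The rows at times $\le t_m$ and the columns
at times $\ge t_m$ number $n+N_m$ in total, and they meet in a block of
rank at most $N$. So the matrix has rank at most $n-N_m+N$. This proves
the first claim.

The second is a polynomial identity, so we may assume that
$\Phi_m=\phi_{t_m}(\x^m)$ and $\Psi_m=\psi_{t_m}(\x^m)$ are invertible.
Multiply the block rows by $(\Phi_m^\tp)^{-1}$ and the block columns by
$\Psi_m^{-1}$. All blocks on and above the diagonal become $I$. Subtract
the first block row from the others and expand along the last block
column. What remains is block triangular, with diagonal blocks
$-(\Phi_{m+1}^\tp)^{-1}p_{t_mt_{m+1}}(\x^m,\x^{m+1})^\tp\Psi_m^{-1}$. The
signs cancel, and we get (\ref{eq:prod}).

Finally, (\ref{eq:CK}) gives $\int K_{tt}(y,y)dy=N$ and
$$
K_{st}K_{tr}=\{\1(s\le t)-\1(r<t)\}K_{sr}.
$$
Add a point $(t,y)$ to a determinant that already has $k$ points at time
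$t$, expand along the new row and column, and integrate over $y$. By these
two identities the result is $N-k$ times the original determinant. The
correlation functions obey the same recursion, so (\ref{eq:det}) follows
by downward induction. \qed

\subsection{Proof of Lemma \ref{lem:form}}

For a matrix $H$ and an index set $\x$ with $H(\x,\x)$ invertible, write
$$
H^{\x}=H-H(\cdot,\x)H(\x,\x)^{-1}H(\x,\cdot).
$$
The {\it graph} of a matrix has a directed edge for each nonzero entry.
If $\x$ consists of $N$ points at time $t$, we write $K^{t,\x}$ for
$K^{\x}$. For a.e.\ $\x$ it is a correlation kernel for the other times
conditionally on $\Xi(t)=\sum_j\delta_{x_j}$.

\step{Step 1: A fact about matrices}
Let $V$ be a subset of the indices of $H$. Suppose that the principal
minors of order $N$ inside $V$ are nonzero, and that every principal minor
with more than $N$ indices in $V$ vanishes. Let $\x\subset V$ have $N$
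elements. We claim that {\it the graph of $H^{\x}$ has no walk of positive
length from $V$ to $V$.}

Otherwise take a shortest one, $y\to e_1\to\dots\to e_k\to y'$, with
$k\geq0$. The $e_i$ are distinct and lie outside $V$, and $y,y'\notin\x$.
Add a large number $\lambda$ to the diagonal entries of $H$ at the $e_i$.
This preserves the hypotheses. Let $Q$ be the Schur complement with
respect to $\{e_i\}$, restricted to $\x\cup\{y,y'\}$. Its principal minors
of order $N$ are nonzero for large $\lambda$, and those of higher order
vanish.

We show that $\rank Q=N$. This is clear if $y=y'$. If $y\ne y'$ and the
rank were $N+1$, the adjugate of $Q$ would be $vw^\tp\neq0$, with $Qv=0$,
$w^\tp Q=0$ and $v_iw_i=0$ for all $i$. Any $N$ rows or columns of $Q$ are
independent, so $v$ and $w$ each have at least $N+1$ nonzero entries. This
is impossible, since there are only $N+2$ indices.

Hence $Q^{\x}(y,y')=0$. Schur complements can be taken in either order,
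so with $e=(e_1,\dots,e_k)$,
$$
0=H^{\x}(y,y')-H^{\x}(y,e)\big(\lambda I+H^{\x}(e,e)\big)^{-1}H^{\x}(e,y').
$$
The coefficient of $(-\lambda)^{-k}$ on the right is a sum over walks from
$y$ to $y'$ with $k$ intermediate vertices among the $e_i$. By minimality
there is exactly one, and its weight is nonzero. This proves the claim.

\step{Step 2: A relation between times}
For $s\ne r$ write $s\Rightarrow r$ if $\rank K_{sr}>N$. Say that $s$
{\it leads to} $r$ if $s=r$ or there is a finite chain
$s\Rightarrow\dots\Rightarrow r$. We claim that $s\Rightarrow u$ and
$u\Rightarrow s$ cannot both hold, and that
\begin{equation}\label{eq:zero}
K^{u,\x}_{sr}=0\ \mbox{ for a.e.\ $\x$, if $u$ leads to $s$ and $r$ leads to $u$.}
\end{equation}

Take an independent sample $V_t$ at each time $t$ involved, and let $\x$
be the first $N$ points of $V_u$. Consider the graph of $K^{u,\x}$ on
these samples. By (\ref{eq:det}), (A2) and Step 1, it has no walk of
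positive length from $V_u$ to $V_u$.

For $t\ne u$ the set $V_t$ is strongly connected. Indeed, on any $N+1$ of
its points the matrix $K^{u,\x}$ is singular, while its principal minors
of order $N$ are nonzero by (A2). Suppose it were block triangular.
Deleting an index from one diagonal block would show that the other block
is nonsingular. Both would then be nonsingular, a contradiction.

If $t\Rightarrow t'$, there is an edge from $V_t$ to $V_{t'}$, because
$K-K^{u,\x}$ has rank at most $N$. So the failure of either claim would
produce a walk from $V_u$ to $V_u$. For $s=r=u$ loops are excluded too,
so (\ref{eq:zero}) holds on the diagonal.

\step{Step 3: Close times are related}
Given $J$ and $k$, there is $\delta>0$ such that
\begin{equation}\label{eq:close}
\max(\rank K_{st},\rank K_{ts})>k\qquad\mbox{for }s,t\in J,\quad0<|s-t|<\delta.
\end{equation}
If not, take $s_n\ne t_n$, both tending to some $t\in J$, with both ranks
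at most $k$. Choose bounded continuous real $f_1,\dots,f_l$, $l>k^2$, such
that $1,f_1,\dots,f_l$ are linearly independent modulo null functions. Then
$$
{\rm Cov}\Big(\int f_i\,d\Xi(s_n),\int f_j\,d\Xi(t_n)\Big)
=-\iint f_i(x)f_j(y)K_{s_nt_n}(x,y)K_{t_ns_n}(y,x)\,dx\,dy.
$$
The product of the two kernels is integrable and has rank at most $k^2$.
So this $l\times l$ matrix is singular. By (A1) it converges to the
covariance matrix of the variables $\int f_i\,d\Xi(t)$. That matrix is
nonsingular, because $\rho(t,\x)>0$ a.e. This proves (\ref{eq:close}).

\step{Step 4: The direction of time}
Take $k=N$ in (\ref{eq:close}). For $s,t\in J$ with $0<t-s<\delta$,
exactly one of $s\Rightarrow t$ and $t\Rightarrow s$ holds. Fix $u\in J$,
and let $J'$ be $J\cap(u-\delta,u)$ or $J\cap(u,u+\delta)$. We show that
all times in $J'$ are related to $u$ in the same direction.

Otherwise, as $J'$ is connected, there are $r\in J'$ and $r_n\to r$ in
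$J'$ related to $u$ in opposite directions. By (\ref{eq:zero}), one of the
two blocks of $K^{u,\x}$ joining $r$ and $r_n$ vanishes. The determinants
then factor, so $\Xi(r)$ and $\Xi(r_n)$ are conditionally independent
given $\Xi(u)$. For bounded continuous symmetric real $F$,
$$
\E\big[F(\X(r))F(\X(r_n))\big]
=\E\big[\E[F(\X(r))\,|\,\Xi(u)]\,F(\X(r_n))\big].
$$
Letting $n\to\infty$ shows that $F(\X(r))$ is a function of $\Xi(u)$.
This contradicts (A2) if $F$ is not a.e.\ constant.

So the direction does not change when one of $s,t$ moves within the strip
$0<t-s<\delta$. It is therefore constant on the strip, and it is the same
for all $J$. After a transposition if necessary, $t\Rightarrow s$ for
close $s<t$. Then every time leads to all earlier times, and
(\ref{eq:zero}) becomes
\begin{equation}\label{eq:split}
K_{sr}(y,z)=K_{su}(y,\x)K_{uu}(\x,\x)^{-1}K_{ur}(\x,z),\qquad s\le u\le r.
\end{equation}

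\step{Step 5: Factorization}
Taking $s=u=r$ and a typical $\x$ gives
$K_{uu}(y,z)=\phi_u(y)\cdot\psi_u(z)$. Both factors are generic, since
$[\phi_u][\psi_u]=\rho(u,\cdot)$. Taking $u=s$ and then $u=r$ gives
$$
K_{sr}(y,z)=\phi_s(y)^\tp C_{sr}\psi_r(z),\qquad s<r,
$$
with constant matrices $C_{sr}$. Taking $s<u<r$ gives
$C_{sr}=C_{su}C_{ur}$.

We show that these matrices are invertible. Suppose that $s_n\uparrow r$
and $C_{s_nr}v_n=0$, with unit vectors $v_n\to v$. For $s=s_n$, a Schur
complement gives
$$
\rho(s,\x;r,\y)=\rho(s,\x)\,[\psi_r](\y)\det Z,\qquad
Z=\phi_r(\y)^\tp-K_{rs}(\y,\x)\psi_s(\x)^{-1}C_{sr}.
$$
For fixed $\x$, row $j$ of $Z$ depends only on $y_j$, and
$(Zv_n)_j=v_n\cdot\phi_r(y_j)$. Form these rows for $N+1$ points
$y_0,\dots,y_N$, and expand the singular square matrix $(Zv_n,Z)$ along
its first column. Multiply by $F(\x)\rho(s,\x)$ and integrate over $\x$.
If $\widehat\y_j$ denotes the tuple without $y_j$, we obtain
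$$
\sum_{j=0}^N(-1)^j\,(v_n\cdot\phi_r(y_j))\,[\phi_r](\widehat\y_j)\,
\E\big[F(\X(s_n))\,\big|\,\X(r)=\widehat\y_j\big]=0.
$$
By (A1), along a subsequence the conditional expectations converge a.e.\
to $F(\widehat\y_j)$. Take $F(\x)=(\sum_if(x_i))^l$, $0\le l\le N$, where
$f$ is bounded and continuous and $f(y_0),\dots,f(y_N)$ are distinct on a
set of positive measure. By the Vandermonde determinant,
$(v\cdot\phi_r(y_j))[\phi_r](\widehat\y_j)=0$ on that set. This
contradicts genericity.

So $C_{sr}$ is invertible for $s<r$ close to $r$. Reversing time and
transposing, $C_{rt}$ is invertible for $t>r$ close to $r$. By
multiplicativity and compactness, all $C_{sr}$ are invertible. Set
$C_{rs}=C_{sr}^{-1}$ and $C_{ss}=I$. Replace $\phi_s$ by
$C_{s1}^\tp\phi_s$ and $\psi_r$ by $C_{1r}\psi_r$. Now
$K_{sr}=\phi_s\cdot\psi_r$ for all $s\le r$, and (\ref{eq:K}) defines $p$.
By Lemma \ref{lem:direct}, (\ref{eq:prod}) holds, so $p_{st}$ is generic
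by (A2). Finally (\ref{eq:rank}) follows from (\ref{eq:close}) with $k+N$
in place of $k$. \qed

\subsection{Proof of Lemma \ref{lem:unique}}

We use Loewy's theorem \cite[Theorem 1]{Loe86}. {\it Let $H$ be an
irreducible matrix of order at least $4$. Suppose that for every partition
of its indices into sets $\alpha,\beta$ of size at least $2$, one of
$H(\alpha,\beta)$ and $H(\beta,\alpha)$ has rank at least $2$. Then every
matrix with the same principal minors is diagonally similar to $H$ or to
$H^\tp$.}

Let $H$ be the matrix of $K$ on the first $n\ge3$ points of independent
samples at $t_1,\dots,t_M$. By genericity, a minor of order $1$ or $2$ is
almost surely nonzero if its rows and columns are disjoint and no row is
later in time than a column. For large $n$ there is also a nonzero entry
from $t_{m+1}$ to $t_m$, for each $m$. So $H$ is irreducible. In a
partition, one part, say $\alpha$, has two points at time $t_1$, and then
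$\rank H(\alpha,\beta)\ge2$. Thus Loewy's theorem applies. Transposition
is excluded for large $n$, because
$\rank K'_{t_1t_2}\le N<\rank K_{t_2t_1}$.

Let $o$ be a sample point at time $t_1$, and put $g(e)=K(o,e)/K'(o,e)$.
We have shown that $K'(e,e')=g(e)K(e,e')/g(e')$ for a.e.\ $(o,e,e')$. Fix
a typical $o$. Uniqueness holds because $K_{st}\ne0$ a.e.\ for $s\le t$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

A generalized DMR gives a correlation kernel by Lemma \ref{lem:direct}.
Conversely, let $K$ be a correlation kernel, put in the form (\ref{eq:K})
by Lemma \ref{lem:form}. Then (\ref{eq:prod}) holds and $\Xi$ is Markov.

We first treat uniqueness and reality. If $N=1$, the gauge $g=\psi$ turns
$\phi$ and $p$ into the one-time density and the TD of $X_1$, and both
assertions follow. Let $N\ge2$. By (\ref{eq:rank}), every finite set of
times can be enlarged so that Lemma \ref{lem:unique} applies. Normalizing
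the gauges at time $1$, we see that any two correlation kernels of this
form are gauge equivalent. In particular, the complex conjugate of $K$ is
the transform of $K$ by some $g$. Then $|g|$ is constant, say $1$, and the
transform of $K$ by a measurable square root of $g$ is real. So we may
take $\phi,\psi,p$ real.

By Lemma \ref{lem:int}, the integrals in (\ref{eq:CK}) and (\ref{eq:gDMR})
converge absolutely. It remains to check (\ref{eq:CK}). Lemma
\ref{lem:proj}(ii) gives $\int\phi_t\psi_t^\tp dx=I$. For $t<r$, direct
calculation gives
$$
K^{r,\z}_{tt}(y,y')=\big(\phi_r(\z)^{-1}\phi_t(y)\big)\cdot p_{tr}(y',\z).
$$
This kernel describes exactly $N$ points, so the same lemma gives
$\phi_tp_{tr}=\phi_r$. At times $t>s$, the kernel $K^{s,\x}$ again has the
form (\ref{eq:K}), with the same $\psi$ and $p$, and with
\begin{equation}\label{eq:cond}
\phi_t\quad\mbox{replaced by}\quad(\psi_s(\x)^\tp)^{-1}p_{st}(\x,\cdot).
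\end{equation}
Applied to this conditional process, the two identities just proved become
$p_{st}\psi_t=\psi_s$ and $p_{st}p_{tr}=p_{sr}$. \qed

\section{Proof of Theorem \ref{thm:h}}\label{sec:h}

For $N=1$ take $Y=X_1$ and $\psi=1$. Let $N\ge2$, and write $\W=\W_N(S)$.
By reflection we may assume $\sup S\notin S$. Start from the
representation given by Theorem \ref{thm:main}. The idea is to separate
one particle from the others by a barrier, which makes the determinant
factor, and then to move the barrier to the end of $S$.

\step{Step 1: The sign of the determinants}
By Lemma \ref{lem:cont} we may choose the gauge so that $\phi_t,\psi_t$
are continuous on $S^\circ$ and $[\phi_t],[\psi_t]$ do not vanish on the
connected set $\W_N(S^\circ)$. By (\ref{eq:prod}), $[p_{st}]$ has a
constant sign on $\W\times\W$ for each $s<t$.

\step{Step 2: Inserting a barrier}
Fix $b<b'$ in $S^\circ$. Put $G=(b,b')$, $L=S\cap(-\infty,b]$ and
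$R=S\cap[b',\infty)$. Call $[s,t]$ {\it short} if, for each
$k\in\{0,1,N\}$, with positive probability $k$ particles stay in $L$ and
the others stay in $R$ throughout $[s,t]$. The densities are positive and
the paths continuous, so every time has a short neighbourhood.
Subintervals of short intervals are short. Hence each compact time
interval has a finite partition into short ones.

Let $[s,t]$ be short. Take increasing finite partitions of $[s,t]$ whose
points have a dense union $\T$. Let $q_n$ be the convolution of the
kernels $p$ along the $n$-th partition, with all space variables
restricted to $L\cup R$. By Andr\'eief's identity and (\ref{eq:prod}),
$[q_n]=\pi_n[p_{st}]$. Here $\pi_n(\x,\y)$ is the probability, given
$\X(s)=\x$ and $\X(t)=\y$, that $G$ is empty at the partition times. Since
$G$ is open, $\pi_n$ decreases to the conditional probability $\pi$ that
$G$ is empty throughout $[s,t]$. By continuity of paths, $\pi(\x,\y)=0$
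unless $\x$ and $\y$ have equally many points in $L$.

Choose typical $\x^L,\y^L\in L^N$ and $\x^R,\y^R\in R^N$ with
$\pi(\x^L,\y^L)>0$ and $\pi(\x^R,\y^R)>0$. On the rows $(\x^L,\x^R)$ and
columns $(\y^L,\y^R)$, the range of $\pi[p_{st}]$ contains the two
coordinate $N$-vectors indexed by $\x^L$ and $\x^R$. No nonzero vector has
zero wedge product with both. So Lemma \ref{lem:comp}(iii) applies, and a
subsequence of $q_n$ converges to a real kernel $q$ with
$$
[q]=\pi[p_{st}],\qquad\rank q>N.
$$
The kernel $2^{\1(x\in L)-\1(y\in L)}q(x,y)$ has the same minors of order
$N$. By Lemma \ref{lem:comp}(i) it is a constant multiple of $q$. The
constant is $1$, as $q$ is not zero on $L\times L$. Hence $q$ vanishes on
$L\times R$ and on $R\times L$.

For $x,y\in L$ and $\x',\y'\in\W_{N-1}(R)$ it follows that
\begin{equation}\label{eq:factor}
q(x,y)\det q(\x',\y')=\big(\pi[p_{st}]\big)\big((x,\x'),(y,\y')\big).
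\end{equation}
By the case $k=1$ of shortness, $\det q(\x',\y')\ne0$ on a set of positive
measure. Fix a typical pair in this set. By Step 1, {\it $q$ has a
constant sign on $L\times L$}. Since $\pi\le1$, Laplace expansion also gives
\begin{equation}\label{eq:bound}
|q(x,y)|\le C\Big(|p_{st}(x,y)|+\sum_{i,j}|p_{st}(x,y'_j)|\,|p_{st}(x'_i,y)|\Big),
\qquad x,y\in L.
\end{equation}

\step{Step 3: Removing the barrier}
Let $s<t$ satisfy $\rank p_{st}>N$. Partition $[s,t]$ into short
intervals. Let $\overline q_b$ be the convolution over $L$ of the
corresponding kernels $|q|$, extended by zero outside $L\times L$. It is
finite a.e. Indeed, (\ref{eq:bound}) bounds it by products of chains of
kernels $|p|$, which are finite by Lemma \ref{lem:int} for a typical
choice of the auxiliary points.

Each $q$ has a constant sign on $L\times L$, so Andr\'eief's identity gives
$$
[\overline q_b]=\pm\pi_b[p_{st}],
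$$
where $\pi_b$ is the conditional probability that all particles stay in
$L$ during $[s,t]$. Paths on $[s,t]$ have compact range in $S$, so
$\pi_b\uparrow1$ as $b\uparrow\sup S$. By Lemma \ref{lem:comp}, along a
subsequence $\overline q_b\to\omega p_{st}$ with a constant $|\omega|=1$.
Since $\overline q_b\ge0$, the kernel $p_{st}$ has a constant sign.

By (\ref{eq:rank}) and (\ref{eq:CK}), the same holds for all $s<t$, and
the signs are multiplicative. A gauge $g_t=\pm1$ depending only on $t$
removes them. Thus {\it $p_{st}>0$ a.e.\ for all $s<t$}, and the
conclusions of Step 1 still hold.

\step{Step 4: Normalization}
For $\z\in\W_{N-1}(S^\circ)$, the function $y\mapsto[\psi_t](y,\z)$ has
the form $c\cdot\psi_t(y)$ and has a constant sign for $y<z_1$. Normalize
$c$ and let $z_1\uparrow\sup S$. This shows that the compact set
$$
\{c\in\R^N:\ |c|=1,\ c\cdot\psi_t\ge0\}
$$
is not empty. It decreases in $t$, because $\psi_s=p_{st}\psi_t$. So some
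$c\neq0$ satisfies $c\cdot\psi_t\ge0$ for all $t$, and the inequality is
strict a.e.\ by genericity. In the same way, letting $t\downarrow0$, we
find $a$ with $a\cdot\phi_t>0$ a.e.\ for all $t$.

For any such $c$, apply the gauge $g_t=c\cdot\psi_t$. Then
$\int p_{st}(x,y)dy=1$ and $\int a\cdot\phi_t\,dx=a\cdot c$. Let $Y$ be
the Markov process with TD $p_{st}$ and one-time densities
$a\cdot\phi_t/(a\cdot c)$.

\step{Step 5: Continuity of $Y$}
Return to a short interval $[s,t]$. Now $q_n$ decreases, and $q=q_{st}$ is
the TD of $Y$ on the event that it avoids $G$ at the times in $\T$. The
same holds on subintervals with endpoints in $\T$. These kernels satisfy
the Chapman--Kolmogorov equation and vanish on $L\times R$ and
$R\times L$.

Let $\Omega_1$ be the event that $X_1\in L$ and $X_2\in R$ throughout
$[s,t]$. Take $s=r_0<\dots<r_k=t$ in $\T$, and integrate out the upper
$N-1$ particles using (\ref{eq:factor}). The density of
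$(X_1(r_0),\dots,X_1(r_k))$ on $\Omega_1$ is
$$
w(x_0,x_k)\prod_{i=1}^kq_{r_{i-1}r_i}(x_{i-1},x_i),
$$
where
$$
w(x,y)=\int_{\W_{N-1}(R)^2}[\phi_s](x,\x')\det q_{st}(\x',\y')\,
[\psi_t](y,\y')\,d\x'd\y'.
$$
Where $q_{st}(x,y)>0$, the last integrand is nonnegative and not a.e.\
zero, so $w(x,y)>0$. Thus the law of $X_1|_{\T}$ on $\Omega_1$ is
equivalent to the law of $Y|_{\T}$ on the event that $Y\in L$ on $\T$. On
that event, $Y|_{\T}$ therefore extends almost surely to a continuous path
in $S$.

Now let $[s,t]$ be as in Step 3, and let $\T$ contain all partition points
used along the subsequence there. Then $\overline q_b$ is the TD of $Y$ on
the event that $Y\in L$ on $\T$. Since $\overline q_b\to p_{st}$, the
probability of this event tends to $1$. So $Y|_{\T}$ extends continuously
almost surely. Any given time can be added to $\T$, so the extension is a
modification of $Y$. By (\ref{eq:rank}) such intervals cover $(0,\infty)$
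in a locally finite way.

\step{Step 6: The Doob transform}
For a.e.\ $\x$, (\ref{eq:prod}) gives
$$
\E[F(\Xi)\,|\,\X(s)=\x]
=\rE_{s,\x}\Big[F\Big(\sum_j\delta_{Y_j}\Big)\frac{h_t(\Y(t))}{h_s(\x)}\Big].
$$
This holds first for cylinder functions at a countable dense set of times,
and hence for all bounded measurable $F$ on continuous unlabeled paths.
Multiply $F$ by the indicator that no multiple point occurs in $[s,t]$.
The left side does not change. On the right the indicator is
$\1(\tau>t)$, and on this event $\Y$ remains ordered. This is
(\ref{eq:h}). Taking $F=1$ shows that the sign of $h_t$ on $\W$ does not
depend on $t$. If it is negative, change the signs of the first components
of $\phi$ and $\psi$. \qed

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}

Assume (d), and let
$(\cM^k(t,y))_{k}=\psi(\u)^{-1}e^{-tA}\psi(y)$. These functions have the
properties required in a DMR, and their determinant is
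$e^{-t\tr A}h(\y)/h(\u)$. The Markov property and (\ref{eq:hom}) give
(\ref{eq:prod}), and so (c) holds. Lemma \ref{lem:direct} gives
(c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial.

It remains to prove (a)$\Rightarrow$(d). For $N=1$ take $Y=X_1$, $\psi=1$
and $A=0$. Let $N\ge2$. The hypotheses of Theorem \ref{thm:h} hold. We
start from the representation at the end of Step 3 of Section
\ref{sec:h}. In it $p_{st}>0$ a.e., $\psi_t$ is continuous, and $[\psi_t]$
does not vanish on $\W=\W_N(S)$.

\step{Step 1: A time-homogeneous gauge}
Fix $t>0$ and a small $\varepsilon>0$. By homogeneity, the law of
$(\X(t),\X(t+\varepsilon))$ given $\X(t-\varepsilon)=\x$ equals the law of
$(\X(1),\X(1+\varepsilon))$ given $\X(1-\varepsilon)=\x$. For a typical
$\x$, (\ref{eq:cond}) gives two kernels of the form (\ref{eq:K}) for this
law. By (\ref{eq:rank}), Lemma \ref{lem:unique} applies to them. Comparing
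their equal-time blocks gives
$$
\psi_t=\gamma_tB_t\psi_1
$$
with a real function $\gamma_t$ and a real invertible matrix $B_t$. Both
$\psi_t$ and $\psi_1$ are continuous and nowhere zero. So we may take
$\gamma_t$ continuous and positive, and $|\det B_t|=1$. After the gauge
$\gamma_t$ we have $\psi_t=B_t\psi$, where $\psi$ is continuous. Changing
the sign of one component, we may assume $h=[\psi]>0$ on $\W$.

Put $D_t(\x,\y)=P_t(\x,\y)h(\x)/h(\y)$ on $\W\times\W$, extended
antisymmetrically. By (\ref{eq:prod}), $[p_{st}]=\pm D_{t-s}$. Lemma
\ref{lem:comp}(i), (\ref{eq:rank}) and positivity give
$p_{s+a,t+a}=p_{st}$ when $t-s$ is small, locally uniformly in $s$. By
(\ref{eq:CK}) this holds for all $s<t$. Write $p_{st}=p_{t-s}$. Since
$[p_t]$ is the convolution of $[p_{t/2}]$ with itself over $\W$, we get
$[p_t]=D_t$.

Also $p_t\psi=C_t\psi$ with $C_t=B_{s+t}^{-1}B_s$. This matrix does not
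depend on $s$, by genericity of $\psi$. The $C_t$ form a semigroup, and
$\det C_t=(\det C_{t/2})^2=1$.

\step{Step 2: Removing the null sets}
Choose $\delta$ such that $\rank p_t>N$ for $t<\delta$. Fix $t_0<\delta$
and $x_0,y_0\in S$. Choose reference tuples $\x^0,\y^0$ of $N+1$ distinct
points, avoiding $x_0$ and $y_0$ respectively, on which $D_{t_0}$ is
nondegenerate.

Let $t,x,y$ and the reference tuples vary near these values, and consider
$D_t$ on the rows $(x,\x^0)$ and columns $(y,\y^0)$. For each $t$ and
a.e.\ choice of points, it equals $\Lambda Q$ for a nonnegative matrix
$Q$. By Lemma \ref{lem:comp}(i) and (ii), this holds for every choice,
and $Q$ is unique and depends continuously on all the data. Its corner
entry equals $p_t(x,y)$ for a.e.\ choice of points, so it does not depend
on the reference tuples. Hence $p_t(x,y)$ has a jointly continuous version
on $(0,\delta)\times S^2$, and $[p_t]=D_t$ everywhere on $\W\times\W$.

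For $t<\delta$ and every $\x\in\W$, Lemma \ref{lem:int} with $M=1$ shows
that $p_t(x_j,\cdot)|\psi|$ is integrable. Andr\'eief's identity gives
$[p_t\psi](\x)=h(\x)=[C_t\psi](\x)$. Fix one coordinate $x$, and let the
others range over the set of full measure on which $p_t\psi=C_t\psi$. By
genericity, $p_t\psi(x)=C_t\psi(x)$ for every $x$. In particular $C_t$ is
measurable in $t$. A measurable semigroup of invertible matrices has the
form $C_t=e^{tA}$, and here $\tr A=0$.

\step{Step 3: The diffusion}
The closed convex cone $\{c:c\cdot\psi\ge0\}$ contains no line. It is
nonzero by Step 4 of Section \ref{sec:h}. It is preserved by $e^{tA^\tp}$,
and hence by $(\mu I-A^\tp)^{-1}$ for large $\mu$. By Brouwer's theorem it
contains a vector $c\ne0$ with $A^\tp c=\lambda c$. The function
$\psi_*=c\cdot\psi$ is positive a.e.\ and satisfies
$p_t\psi_*=e^{\lambda t}\psi_*$ everywhere for $t<\delta$. No section
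$p_t(x,\cdot)$ is null, so $\psi_*>0$ everywhere. Replace
$$
p_t(x,y)\ \mbox{ by }\ e^{-\lambda t}p_t(x,y)\frac{\psi_*(y)}{\psi_*(x)},
\qquad\psi\ \mbox{ by }\ \frac{\psi}{\psi_*},
\qquad A\ \mbox{ by }\ A-\lambda I.
$$
For $t<\delta$ we now have (\ref{eq:hom}) and $p_t\psi=e^{tA}\psi$, and
each $p_t(x,\cdot)$ is a probability density.

By Scheff\'e's lemma, $x\mapsto p_t(x,\cdot)$ is continuous in $L^1$. So
the Chapman--Kolmogorov equation holds for every $x$ when the total time
is less than $\delta$. Convolution extends $p_t$ to a transition function
for all $t>0$, which maps bounded measurable functions to continuous ones.
Formula (\ref{eq:hom}) extends to all $t$ by Andr\'eief's identity. Lemma
\ref{lem:int} gives $p_t|\psi|<\infty$, and $p_t\psi=e^{tA}\psi$ extends
by Fubini's theorem.

Before the replacement, $B_te^{tA}$ was constant in $t$. So
$e^{-\lambda t}\psi_*$ is one of the gauges allowed in Step 4 of Section
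\ref{sec:h}. By Step 5 there, we have a continuous Markov process $Y(t)$,
$t>0$, with this transition function and with positive two-time densities.
It is strong Markov, because its paths are continuous and $p_t$ preserves
bounded continuous functions.

Given $x\in S$, the process $Y$ hits $x$ after time $1$ with positive
probability. Condition on this event and restart $Y$ at the hitting time.
This gives a continuous process started at $x$ with TD $p_t$. Thus $p_t$
is the TD of a diffusion in $S$, and (d) holds. \qed

\section{Higher Dimensions and Counterexamples}\label{sec:examples}

\subsection{Proof of Corollary \ref{cor:dim}}

Suppose $\Xi$ is determinantal. By Theorem \ref{thm:main},
$\rho(t,\cdot)=[\phi_t][\psi_t]$ with real $\phi_t,\psi_t$. On a ball
$U\subset S$, Lemma \ref{lem:cont} gives a continuous map $g:U\to\R^N$
whose determinant vanishes at no tuple of distinct points. As $d\geq2$,
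two of the points can be exchanged along a path of such tuples. This
changes the sign of $[g]$, a contradiction. (This last step is the
classical argument for Mairhuber's theorem \cite{Mai56}.) \qed

\subsection{The assumptions of Theorem \ref{thm:main}}

Both processes below are determinantal and not Markov. So neither has a
generalized DMR. Let $B$ be a standard Brownian motion.

\medskip\noindent{\bf Example 1} \,
Take $N=1$ and $X_1(t)=B(\theta(t))$, where $\theta$ exchanges the times
$2$ and $3$ and fixes all others. The process $B$ is determinantal by
Lemma \ref{lem:direct}, and relabeling times preserves this. Condition
(A2) holds. But $B(1)$ and $B(2)$ are not conditionally independent given
$B(3)$, so $X_1$ is not Markov. Hence (A1) cannot be dropped.

\medskip\noindent{\bf Example 2} \,
Take $N=2$, and let $Y(t)=Y(0)e^{B(t)-t/2}$ on $\R\setminus\{0\}$. Let
$(Z_1(t),Z_2(t))$, $0\le t\le1$, be the Doob transform by $z_2-z_1$ of two
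copies of $Y$ killed on collision. Give it the initial density
proportional to $(z_2-z_1)^2e^{-z_1^2-z_2^2}$. It is determinantal by the
Karlin--McGregor formula \cite{KM59} and Lemma \ref{lem:direct}, with
$\psi=(1,z)$ and $\phi_0=\pi^{-1/2}e^{-z^2}(1,2z)$.

Particles never change sign. Put $\theta=t/(1+t)$, and let $\Xi(t)$
consist of the negative particles of $Z(\theta)$ and the positive
particles of $Z(1-\theta)$. This only relabels space-time points, so $\Xi$
is determinantal. It has two continuous noncolliding paths, and its
one-time densities are positive a.e.

Consider the event $Z_1<0<Z_2$. On it, the law of $Z$ is that of two
independent Markov processes, weighted by
$$
(Z_2(0)-Z_1(0))\,(Z_2(1)-Z_1(1)).
$$
The past of $\Xi$ determines $(Z_1(0),Z_2(1))$, and its future determines
$(Z_1(1),Z_2(0))$. Given the present, the density of these four variables
is the above weight times a product of functions of one variable. The
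weight does not factor between the two pairs, so $\Xi$ is not Markov.
Hence (A2) cannot be replaced by positivity at single times, even for
continuous noncolliding paths.

\end{document}
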